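\documentclass[a4paper]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{microtype}

\title{Homological projective duals are rarely geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}^b}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
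\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\ang}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}
\begin{abstract}
We determine which smooth projective varieties of large codimension can have a commutative homological projective dual.

Suppose that a nondegenerate $n$-fold $X\subset\P^M$ has, for some Lefschetz decomposition, an HP dual variety $Y$ of smaller dimension than the universal hyperplane section. If $M\geq 2n+2$, we prove that $X$ is a disjoint union of linear spaces, which form a projective bundle on a dense open set. The bound is sharp, and we refine it in terms of $\dim Y$.

If $\dim Y\leq 2\codim X$, we show that the only examples without such a bundle structure are linear sections of $\Gr(2,5)$ and of the spinor tenfold.

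Finally we apply these results to Veronese embeddings, their blowups in base loci, and Grassmannians.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Homological projective duality~\cite{hpd} attaches a category to a variety $X\subset\P(V)$ with a Lefschetz decomposition. The theory says most when this category is the derived category of a second variety $Y\to\P(V^*)$, and this seldom happens. Kuznetsov's ICM address~\cite[Section~2.4]{icm} lists the cases then known: scrolls, quadrics, the Grassmannian $\Gr(2,5)\subset\P^9$ and the spinor tenfold $\bS\subset\P^{15}$. Carocci and Tur\v{c}inovi\'c~\cite{ct} derived further pairs from these by blowing up base loci. They also found that a noncommutative dual can become geometric after a blowup, and asked when this occurs. The theory has since grown considerably on the noncommutative side~\cite{bdfik,jl,joins,perry,rs}, but we know of no general result that limits which varieties can have a geometric dual.

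We show that in large codimension the list is short because there is essentially nothing else. Call $X$ a \emph{weak $\P^{r-1}$-scroll} if a dense open subset of $X$ is a $\P^{r-1}$-bundle whose fibres are linear subspaces of $\P(V)$. Let $\cH\subset X\times\P(V^*)$ be the universal hyperplane section. It is the HP dual of $X$ for the Lefschetz decomposition with a single block, so we look for duals of smaller dimension.

\begin{thm}
\label{thm:main}
Let $X\subsetneq\P(V)$ be a smooth nondegenerate complex projective variety of dimension $n$ and codimension $c$. Let $Y\to\P(V^*)$ be a variety which is HP dual to $X$ with respect to some Lefschetz decomposition. Then
\[
\dim Y=\dim\cH-2(r-1)
\]
for an integer $r\leq n$. If the decomposition is rectangular, $r$ is its length. Assume that $r\geq2$.
\begin{enumerate}
\item If $c\geq n-r+2$, then every point of $X$ lies on a line $\ell\subset X$ with $-K_X\cdot\ell=r$.
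\item If $c\geq n-r+4$, then $X$ is a weak $\P^{r-1}$-scroll, and it is a disjoint union of linear spaces of dimension at least $r-1$.
\end{enumerate}
\end{thm}

In particular there is a bound which involves only the dimension of $X$:

\begin{cor}
\label{cor:main}
If a smooth nondegenerate $n$-fold in $\P^M$ with $M\geq2n+2$ has an HP dual variety of dimension less than $\dim\cH$, then it is a weak scroll with fibres of positive dimension.
\end{cor}

Every scroll with fibres of positive dimension does have such a dual, by linear duality~\cite{hpd}. The bound in Theorem~\ref{thm:main}(2) is sharp because of $\bS$, and the one in the corollary because of the fourfold $\bS\cap\P^9$. Our second theorem characterises the two exceptional members of Kuznetsov's list.

\begin{thm}
\label{thm:sporadic}
In the situation of Theorem~\ref{thm:main}, assume that $r\geq2$ and that $\dim Y\leq2\codim X$. Then $X$ is one of the following:
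\begin{enumerate}
\item a weak $\P^{r-1}$-scroll;
\item a linear section of $\Gr(2,5)\subset\P^9$ of dimension at least $3$;
\item a linear section of $\bS\subset\P^{15}$ of dimension at least $4$.
\end{enumerate}
\end{thm}

We make no assumption on the blocks of the decomposition, on the Picard group or canonical class of $X$, or on the fibres of $Y\to\P(V^*)$. On the other hand, we do not classify the remaining varieties with $c\leq n-r+3$, which include the quadrics, and our conclusions concern $X$ rather than $Y$.

The idea is easiest to see one point at a time. A point $x\in X$ defines a hyperplane section $Y_x$ of $Y$. Comparing objects which are not perfect on the two sides of the duality, we find that $Y_x$ is singular exactly along a copy of the space $\P^{c-1}$ of hyperplanes tangent to $X$ at $x$. The Hessian makes the normal bundle $\cS_x$ of this projective space into an orthogonal bundle, and each tangent vector to $X$ at $x$ gives a section of $\cS_x$. If such a section has a zero, the vector is tangent to a line in $X$. A Stiefel--Whitney class forces some section to have a zero. When $c$ is slightly larger, a single line of this kind makes $\cS_x$ split, and then the sections with a zero form a vector space. This vector space is tangent to the fibre of the scroll.

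The first step refines Kuznetsov's theorem that the critical values of $Y\to\P(V^*)$ form the classical dual of $X$~\cite[Theorem~7.9]{hpd}. The later steps are modelled on the theory of dual defective manifolds. The self-duality of the normal bundle of a contact locus is due to Ein~\cite{ein}. If $Y$ happens to be embedded in $\P(V^*)$, it has dual defect $c-1$, and the inequality $c\leq n-r+3$ becomes the bound $c-1\leq(\dim Y+2)/3$ that Ionescu and Russo~\cite{ir} proved for manifolds other than scrolls. Their method uses the lines through a general point of a variety covered by contact loci. An HP dual usually dominates $\P(V^*)$ with fibres of positive dimension, and its contact loci then miss the general point, so a different argument is needed. Our topological lemma was suggested by the vanishing of the Euler class of an orthogonal bundle with a nowhere zero isotropic section~\cite{eg,ot}. For other uses of Euler characteristics in HPD see~\cite{jlx}.

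\section{Preliminaries}

\subsection{Notation and conventions}
We work over $\bC$. Varieties are irreducible, and $\P(V)$ is the space of lines in $V$. We write $\D$ for the bounded derived category of coherent sheaves and $e$ for the topological Euler characteristic. Throughout, $X\subsetneq\P(V)$ is smooth and nondegenerate, and
\[
n=\dim X,\qquad c=\codim X,\qquad N=\dim V=n+c+1.
\]
We denote the normal bundle of $X$ by $\N$ and its hyperplane class by $H$. On any variety over $\P(V)\times\P(V^*)$, we write $\O(a,b)$ for the pullback of $\O(a)\boxtimes\O(b)$.

\subsection{Homological projective duality}
Fix a Lefschetz decomposition
\[
\D(X)=\ang{\A_0,\A_1(1),\dots,\A_{i-1}(i-1)},\qquad \A_0\supset\dots\supset\A_{i-1}\neq0.
\]
Its \emph{length} is $i$, and it is \emph{rectangular} if all the $\A_j$ coincide. The universal hyperplane section $\cH$ is smooth of dimension $n+N-2$ and flat over $\P(V^*)$.

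\begin{df}
A smooth projective variety $Y$ with a morphism $g\colon Y\to\P(V^*)$ is \emph{HP dual} to $X$ if some kernel in $\D(Y\times_{\P(V^*)}\cH)$ defines a fully faithful functor $\Phi\colon\D(Y)\to\D(\cH)$ with
\[
\D(\cH)=\ang*{\Phi(\D(Y)),\A_1(1)\boxtimes\D(\P(V^*)),\dots,\A_{i-1}(i-1)\boxtimes\D(\P(V^*))}.
\]
\end{df}

We fix such a $Y$ until the end of Section~\ref{sec:sporadic}. For a subspace $L\subset V^*$, let $Y_L$ and $\cH_L$ be the base changes to $\P(L)$, and put $X_L=X\cap\P(L^\perp)$. We use faithful base change in the following form.

\begin{thm}[Kuznetsov~\cite{hpd,basechange}]
\label{thm:basechange}
If $Y_L$ has the expected dimension, the restricted kernel defines a fully faithful functor $\Phi_L\colon\D(Y_L)\to\D(\cH_L)$, and
\[
\D(\cH_L)=\ang*{\Phi_L(\D(Y_L)),\A_1(1)\boxtimes\D(\P(L)),\dots,\A_{i-1}(i-1)\boxtimes\D(\P(L))}.
\]
\end{thm}

\begin{rem}
\label{rem:perfect}
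The schemes $Y_L$ and $\cH_L$ may be singular here. All components after the first consist of perfect complexes. The functor $\Phi_L$ commutes with restriction to open subsets of $\P(L)$, and over any such subset it takes perfect complexes to perfect complexes. Indeed, the kernel has finite Tor-dimension over the smooth variety $\cH$, and this survives the base change.
\end{rem}

\begin{lem}
\label{lem:rectangular}
If the decomposition is rectangular, then $\dim Y=n+N-2i$.
\end{lem}

\begin{proof}
The category $\A_0\boxtimes\D(\P(V^*))$ is the first block of a rectangular Lefschetz decomposition of $X\times\P(V^*)$, of length $i$ with respect to $\O(1,1)$, and $\cH$ is a divisor in $\abs{\O(1,1)}$. By~\cite[Theorem~3.5]{cy}, the Serre functor of $\Phi(\D(Y))$ is the tensor product with a line bundle on $\cH$, followed by the shift $[n+N-2i]$. (For $i=1$ this is clear.) It also sends $\Phi(\O_y)$ to $\Phi(\O_y)[\dim Y]$. The two shifts agree because $\Phi(\O_y)$ is a nonzero bounded complex.
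\end{proof}

\subsection{Other results that we use}
The first is a consequence of the theory of support varieties.

\begin{thm}[Avramov--Buchweitz~\cite{ab}]
\label{thm:ab}
Let $M,M'$ be finitely generated modules over a local hypersurface ring. If $\Ext^j(M,M')=0$ for $j\gg0$, then $M$ or $M'$ has finite projective dimension.
\end{thm}

The same holds for bounded complexes. To see this, replace them by high syzygies and use that the ring is Gorenstein.

We need two facts about a vector bundle on a projective space~\cite[Chapter~I, Theorems~2.3.2 and~3.2.1]{oss}. It splits into line bundles if its restriction to some plane does (Horrocks), and it is trivial if it is trivial on all lines through one point.

For a general point $x\in X$, the bundle $T_X$ is nef on every line $\ell\subset X$ through $x$. The scheme of these lines is a smooth closed subscheme of $\P(T_xX)$, of dimension $-K_X\cdot\ell-2$ at $\ell$~\cite[Chapter~II]{kollar}.

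The last result is needed only in Section~\ref{sec:sporadic}; see~\cite{ip,mukai}.

\begin{thm}[Kobayashi--Ochiai, Fujita, Mukai]
\label{thm:fano}
Let $F$ be a smooth projective variety of dimension $f$ with $-K_F=rH$, where $H$ is very ample and $r\geq2$. The Fano index of $F$ is at most $f+1$. Moreover:
\begin{enumerate}
\item If $f=r-1$, then $(F,H)=(\P^f,\O(1))$. If $f=r$, then $(F,H)$ is a quadric.
\item If $f=r+1$ and $F$ contains a line, then $d=H^f$ satisfies $3\leq d\leq7$, and $h^0(H)=f+d-1$. If also $\Pic F=\bZ H$, then $d\leq5$, with equality only for linear sections of $\Gr(2,5)$.
\item If $f=r+2$, $\Pic F=\bZ H$ and $h^0(H)\geq f+6$, then $F$ is a linear section of $\bS$, of $\Gr(2,6)$, of the Lagrangian Grassmannian $\mathrm{LG}(3,6)$ or of the adjoint variety of $G_2$.
\end{enumerate}
\end{thm}

In these four homogeneous varieties, the lines through a point form respectively $\Gr(2,5)$, the Segre variety $\P^1\times\P^3$, a Veronese surface and a twisted cubic~\cite{lm}. Their degrees are
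\begin{equation}
\label{eq:degrees}
5,\quad4,\quad4,\quad3.
\end{equation}

\section{The conormal variety}
Let $\Lambda\subset X\times\P(V^*)$ be the variety of pairs $(x,\xi)$ such that the hyperplane $\xi$ is tangent to $X$ at $x$. It is the projective bundle
\[
p\colon\Lambda=\P(\N^\vee(1))\to X,
\]
and it has dimension $N-2$. We regard its fibre $C_x\cong\P^{c-1}$ as a linear subspace of $\P(V^*)$, and we put $C_x=\emptyset$ for $x\notin X$.

There is a similar scheme for $Y$. For $x\in\P(V)$, let $Y_x$ and $\cH_x$ be the base changes to the hyperplane $x^\perp\subset\P(V^*)$. Let $J$ be the bundle of first jets of $\O_Y(1)=g^*\O(1)$, so that
\[
0\to\Omega_Y(1)\to J\to\O_Y(1)\to0.
\]
The map $V\to H^0(Y,J)$ gives a section of $\O(1)\boxtimes J$ on $\P(V)\times Y$. Let $\Lambda_Y$ be its zero scheme. The fibre of $\Lambda_Y$ over $x$ is the singular scheme of $Y_x$.

\begin{prop}
\label{prop:conormal}
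The morphism $\id\times g$ restricts to an isomorphism of schemes $\Lambda_Y\to\Lambda$. Moreover $\dim Y=2k+c-1$ for an integer $k\geq1$.
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that $g(Y)\not\subset x^\perp$. We show that $g$ maps $\Sing Y_x$ bijectively to $C_x$.

Theorem~\ref{thm:basechange} gives a functor $\Phi_x\colon\D(Y_x)\to\D(\cH_x)$. The hypersurface $\cH_x\subset X\times x^\perp$ is a projective bundle over $X\setminus\{x\}$. At a point $(x,\xi)$, the derivative of its equation is zero along $x^\perp$ and equals $\xi|_{T_xX}$ along $X$. Hence
\[
\Sing\cH_x=\{x\}\times C_x.
\]

If $\xi\notin g(\Sing Y_x)$, then $Y_x$ is nonsingular over a neighbourhood of $\xi$. By Remark~\ref{rem:perfect}, every object of $\D(\cH_x)$ is perfect over that neighbourhood. So $\cH_x$ is nonsingular there, and $\xi\notin C_x$.

Conversely let $y\in\Sing Y_x$ and $\xi=g(y)$. The object $E_y=\Phi_x(\O_y)$ is supported over $\xi$, and
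\[
\Ext^j(E_y,E_y)=\Ext^j_{Y_x}(\O_y,\O_y)\neq0\qquad\text{for all }j\geq0.
\]
Thus $E_y$ is not perfect. It follows that $\xi\in C_x$, and that $z=(x,\xi)$ is the unique point at which $E_y$ is not perfect.

Now let $y'$ be any singular point of $Y_x$ over $\xi$. For $j\gg0$ the sheaves $\mathcal{E}xt^j(E_y,E_{y'})$ are supported at $z$. By the local-to-global spectral sequence, $\Ext^j(E_y,E_{y'})$ agrees for $j\gg0$ with the corresponding group over the local ring of $\cH_x$ at $z$. Theorem~\ref{thm:ab} shows that it is nonzero for infinitely many $j$. Since $\Phi_x$ is fully faithful, $y=y'$.

\emph{Step 2.} Since $X$ spans $\P(V)$, Step 1 applies to a general point of $X$. Hence $g(Y)$ contains the classical dual variety of $X$. If the latter lay in a hyperplane $x^\perp$, all embedded tangent spaces of $X$ would contain $x$. Then $X$ would be a cone, and therefore a linear space, which we have excluded. So $g(Y)$ lies in no hyperplane, and Step 1 applies to every $x$.

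It follows that $\id\times g$ is a homeomorphism from $\Lambda_Y$ to $\Lambda$. In particular $\Lambda_Y$ is irreducible of dimension $N-2$. This is its expected dimension, so $\Lambda_Y$ is a local complete intersection, and its class is the top Chern class of $\O(1)\boxtimes J$.

\emph{Step 3.} We compute the multiplicity $\nu$ of $\Lambda_Y$ at its generic point. Put $d=\dim Y-c+1$ and $\eta=c_1(\O_Y(1))$. We have $d\geq0$, since $g(Y)$ contains the spaces $C_x$. Intersecting $\Lambda_Y$ with $n$ hyperplanes from $\P(V)$ and $c-1$ hyperplanes from $\P(V^*)$ gives
\[
\nu\deg X=\int_Yc_d(J)\,\eta^{c-1}.
\]
Choose general subspaces $L_l\subset V^*$ of dimension $l$, for $l=n,n+1,n+2$. The schemes $Y_l=Y_{L_l}$ are smooth, possibly empty, and $Z=Y_{n+2}$ is cut out by $c-1$ hyperplanes. The restriction of $c(J)$ to $Z$ is $c(\Omega_Z(1))(1+\eta)$. Therefore
\begin{align*}
\nu\deg X&=\int_Z\sum_j(j+1)\,c_{d-j}(\Omega_Z)\,\eta^j=(-1)^d\int_Z\frac{c(T_Z)}{(1+\eta)^2}\\
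&=(-1)^d\big(e(Y_{n+2})-2e(Y_{n+1})+e(Y_n)\big).
\end{align*}

By Theorem~\ref{thm:basechange} and the additivity of Hochschild homology~\cite{hh}, we have $e(\cH_{L_l})=e(Y_l)+al$ for a constant $a$. Projection to $X$ gives $e(\cH_{L_l})=(l-1)e(X)+e(X_{L_l})$. So the sequences $e(Y_l)$ and $e(X_{L_l})$ have the same second difference. The section $X_{L_n}$ consists of $\deg X$ points, and the other two are empty. We obtain $\nu=(-1)^d$.

Thus $\nu=1$ and $d=2k$ is even. The scheme $\Lambda_Y$ is Cohen--Macaulay and generically reduced, hence reduced. It maps bijectively to the smooth variety $\Lambda$, hence isomorphically by Zariski's main theorem. Finally, $k=0$ would give $g(Y)=C_x\subset x^\perp$ for $x\in X$, contrary to Step 2.
\end{proof}

We now define
\[
r=n+1-k.
\]
Then $r\leq n$ and $\dim Y=n+N-2r$. Together with Lemma~\ref{lem:rectangular}, this proves the first assertions of Theorem~\ref{thm:main}.

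The proposition gives a morphism $q\colon\Lambda\to Y$ with $g(q(x,\xi))=\xi$. It embeds each $C_x$ in $Y$. Hence
\[
\cS=q^*T_Y/T_{\Lambda/X}
\]
is a vector bundle of rank $2k$ on $\Lambda$, whose restriction $\cS_x$ to $C_x$ is the normal bundle of $C_x$ in $Y$. The differential of $q$ induces a map $p^*T_X\to\cS$, and so for each $x\in X$ a linear map
\[
\sigma_x\colon T_xX\to H^0(C_x,\cS_x).
\]
From here on we use no derived categories, only the following properties.

\begin{lem}
\label{lem:structure}
\begin{enumerate}
\item The embedding $(p,q)\colon\Lambda\to\P(V)\times Y$ is defined by equations which are linear on $\P(V)$. In particular every nonempty fibre $q^{-1}(y)$ is, as a scheme, $\Pi\times\{g(y)\}$ for a linear space $\Pi\subset X$.
\item The bundle $\cS$ has a nondegenerate quadratic form with values in $\O(1,1)$.
\item The section $\sigma_x(v)$ vanishes at $\xi\in C_x$ if and only if $v$ is tangent to the fibre of $q$ through $(x,\xi)$.
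\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds by the definition of $\Lambda_Y$. The Hessian of the equation of $Y_x$ at a singular point $y$ defines a symmetric form on $q^*T_Y$ with values in $\O(1,1)$. Its kernel is the Zariski tangent space at $y$ to the singular scheme of $Y_x$. By Proposition~\ref{prop:conormal} this scheme is $C_x$, which gives (2). For (3), note that $\sigma_x(v)$ vanishes at $\xi$ exactly when $v$ lifts to a vector in the kernel of $dq$ at $(x,\xi)$.
\end{proof}

\section{Lines and scrolls}
In this section we assume that $r\geq2$ and $c\geq k+1$. The second inequality is the hypothesis of Theorem~\ref{thm:main}(1).

\subsection{Contracted lines}
For a line $\ell\subset X$ put
\[
W_\ell=H^0(\ell,\N^\vee(1)|_\ell)\subset V^*.
\]
This is the space of linear forms whose hyperplanes are tangent to $X$ at every point of $\ell$. Thus $\ell\times\P(W_\ell)\subset\Lambda$.

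\begin{df}
A line $\ell\subset X$ is \emph{contracted} if $q$ is constant on $\ell\times\{\xi\}$ for some $\xi\in\P(W_\ell)$.
\end{df}

By Lemma~\ref{lem:structure}, a nonzero vector $v\in T_xX$ is tangent to a contracted line if and only if $\sigma_x(v)$ has a zero.

Fix an ample line bundle on $Y$. Its pullback to $\Lambda$ has the form $p^*D\otimes\O(0,a)$ for a line bundle $D$ on $X$. A curve $\Gamma\times\{\xi\}\subset\Lambda$ is mapped to a point by $q$ exactly when $D\cdot\Gamma=0$.

\begin{lem}
\label{lem:contracted}
\begin{enumerate}
\item A line $\ell$ is contracted if and only if $D\cdot\ell=0$ and $-K_X\cdot\ell=r$. In this case $\dim W_\ell\geq c-k$, and $q$ is constant on $\ell\times\{\xi\}$ for every $\xi\in\P(W_\ell)$.
\item Suppose that a hyperplane is tangent to $X$ along a connected closed subset $Z$, and that $D$ has degree zero on all curves in $Z$. Then $Z$ lies in a linear space contained in $X$.
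\end{enumerate}
\end{lem}

\begin{proof}
For any line, $\deg\N^\vee(1)|_\ell=-K_X\cdot\ell-(n+1)$. Suppose that $q$ contracts $\ell\times\{\xi\}$. On this curve $q^*T_Y$ is trivial, and $\cS\cong\cS^\vee(1,1)$ has degree $k$. So $T_{\Lambda/X}$ has degree $-k$. The Euler sequence
\begin{equation}
\label{eq:euler}
0\to\O_\Lambda\to p^*\N^\vee\otimes\O(1,1)\to T_{\Lambda/X}\to0
\end{equation}
shows that $\N^\vee(1)|_\ell$ has degree $-k$ too, that is, $-K_X\cdot\ell=r$. Conversely, if $-K_X\cdot\ell=r$, then $\dim W_\ell\geq c-k>0$ by Riemann--Roch. The rest of (1) follows from the property of $D$ above. In (2), the set $Z\times\{\xi\}$ lies in a fibre of $q$, where $\xi$ is the given hyperplane.
\end{proof}

\subsection{Existence of contracted lines}
We will need a statement about orthogonal bundles. No positivity is assumed, and the proof is topological.

\begin{lem}
\label{lem:topology}
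Let $U$ and $T$ be vector spaces with $\dim U\geq k+1=\dim T$, where $k\geq1$. Let $S$ be a vector bundle of rank $2k$ on $\P(U)$ with a nondegenerate quadratic form taking values in $\O(1)$. For any linear map $\sigma\colon T\to H^0(S)$ there is a vector $v\neq0$ such that $\sigma(v)$ has a zero.
\end{lem}

\begin{proof}
\emph{Step 1.} Embed $\P(T)$ linearly in $\bC\P^\infty$, and let $M$ be the dual of the tautological line bundle. Fix Hermitian metrics, and let $\Gamma\to\bC\P^\infty$ be the unit sphere bundle of $U\otimes M^{-2}$. A point of $\Gamma$ gives an injection of a fibre of $M^2$ into $U$. So we have a map
\[
\pi\colon\Gamma\to\P(U),\qquad\pi^*\O(1)=M^{-2}.
\]
The bundle $E=\pi^*S\otimes M$ on $\Gamma$ has a nondegenerate quadratic form $Q$ with values in $\bC$. As $\mathrm{O}(2k)$ is a maximal compact subgroup of $\mathrm{O}(2k,\bC)$, we can write $E=E_\bR\otimes\bC$ for a real bundle $E_\bR$ of rank $2k$ on which $Q$ is positive definite.

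A fibre of $\pi$ is the circle bundle of $M^{-2}$, which is $\bR\P^\infty$. On it $\pi^*S$ is constant, and $M$ is the complexification of the nontrivial real line bundle $\lambda$. Hence $E_\bR$ restricts to $\lambda^{\oplus2k}$, and $w_{2k}(E_\bR)\neq0$.

The fibres of $\Gamma\to\bC\P^\infty$ are spheres of dimension at least $2k+1$. Therefore $H^{2k}(\Gamma,\bZ/2)=H^{2k}(\bC\P^\infty,\bZ/2)$, and we must have
\[
w_{2k}(E_\bR)=c_1(M)^k\bmod2.
\]
This class remains nonzero on $\P(T)$. Consequently, for every continuous section $\xi$ of $\Gamma$ over $\P(T)$, every section of $\xi^*E_\bR$ has a zero.

\emph{Step 2.} Suppose that the lemma fails. Then $\sigma$ defines a nowhere vanishing section $s$ of $E$ over the compact space $\Gamma|_{\P(T)}$. Evaluating the quadratic form on $\sigma(v)$ gives a quadratic map $T\to U^*$, that is, a section $b$ of $U^*\otimes M^2$ on $\P(T)$. At a point $\xi\in\Gamma|_{\P(T)}$ we have
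\[
Q(s)=\ang{b,\xi}.
\]
Where $\re s=0$, we have $Q(s)=-Q(\im s)<0$. By compactness there is a $\delta>0$ such that $\re s\neq0$ wherever $\re\ang{b,\xi}>-\delta$.

Let $b^\dagger$ be the Hermitian dual of $b$, a section of $U\otimes M^{-2}$. The real rank of this bundle exceeds the real dimension of $\P(T)$. So it has a smooth section $u$ with $\abs{u}<\delta$ such that $b^\dagger+u$ vanishes nowhere. Put
\[
\xi=\frac{b^\dagger+u}{\abs{b^\dagger+u}}.
\]
Where $\abs{b}\geq\delta$, we have $\re\ang{b,b^\dagger+u}\geq\abs{b}(\abs{b}-\abs{u})>0$. Where $\abs{b}<\delta$, we have $\abs{\ang{b,\xi}}<\delta$. Hence $\xi^*(\re s)$ vanishes nowhere, which contradicts Step 1.
\end{proof}

\begin{prop}
\label{prop:lines}
Every point $x\in X$ lies on a contracted line.
\end{prop}

\begin{proof}
Since $r\geq2$, we have $n\geq k+1$. Apply Lemma~\ref{lem:topology} to $\cS_x$ and to the restriction of $\sigma_x$ to a subspace of $T_xX$ of dimension $k+1$.
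\end{proof}

With Lemma~\ref{lem:contracted} this proves Theorem~\ref{thm:main}(1).

\subsection{Splitting the normal bundle}
We say that $\cS_x$ is \emph{split} if it is isomorphic to $\O(1)^{\oplus k}\oplus\O^{\oplus k}$.

\begin{prop}
\label{prop:split}
If $x$ lies on a contracted line $\ell$ with $\dim W_\ell\geq3$, then $\cS_x$ is split.
\end{prop}

\begin{proof}
Put $P=\P(W_\ell)$ and let $\rho\colon\ell\times P\to P$ be the projection. By Lemma~\ref{lem:contracted}, the restriction of $q$ to $\ell\times P$ factors through $\rho$. So on $\ell\times P$ the middle term of
\[
0\to T_{\Lambda/X}\to q^*T_Y\to\cS\to0
\]
is pulled back from $P$. Twist this sequence and~\eqref{eq:euler} by $\O(-1,0)$, and push them forward to $P$. We find
\[
\rho_*\cS(-1,0)\cong R^1\rho_*T_{\Lambda/X}(-1,0)\cong H^1(\ell,\N^\vee|_\ell)\otimes\O_P(1).
\]

On each fibre of $\rho$, the bundle $\cS$ is globally generated and isomorphic to $\cS^\vee(1)$. So it restricts to $\O_\ell(1)^{\oplus k}\oplus\O_\ell^{\oplus k}$. By cohomology and base change, the evaluation map
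\[
\rho^*\rho_*\cS(-1,0)\to\cS(-1,0)
\]
is the inclusion of a subbundle of rank $k$. Restricting to $\{x\}\times P$, we obtain a subbundle
\[
\O_P(1)^{\oplus k}\subset\cS_x|_P.
\]
It is isotropic, because $\Hom(\O_P(2),\O_P(1))=0$. The quadratic form therefore identifies the quotient with $\O_P^{\oplus k}$, and the extension splits since $H^1(\O_P(1))=0$. As $P\subset C_x$ contains a plane, Horrocks' theorem shows that $\cS_x$ is split.
\end{proof}

Let $\Pi_x\subset X$ be the union of the contracted lines through $x$.

\begin{prop}
\label{prop:scroll}
If $\cS_x$ is split, then $\Pi_x$ is a linear space of dimension at least $r-1$. If $\cS_x$ is split for some $x$, then $X$ is a weak $\P^{r-1}$-scroll.
\end{prop}

\begin{proof}
Let $T^0\subset T_xX$ be the kernel of the composite
\[
T_xX\xrightarrow{\ \sigma_x\ }H^0(\cS_x)\to H^0(\O^{\oplus k})=\bC^k.
\]
It has dimension at least $n-k=r-1$. If $v\notin T^0$, then $\sigma_x(v)$ vanishes nowhere. If $v\in T^0$, then $\sigma_x(v)$ consists of $k$ linear forms on $\P^{c-1}$, and these have a common zero because $c>k$. So the directions of the contracted lines through $x$ are exactly the points of $\P(T^0)$. This proves the first assertion.

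The bundle $\O(1)^{\oplus k}\oplus\O^{\oplus k}$ is rigid. So if one $\cS_x$ is split, then $\cS_x$ is split for general $x$. Take $x$ general. On a line $\ell\subset\Pi_x$ through $x$, the normal bundle of $\Pi_x$ in $X$ is a quotient of $T_X|_\ell$, hence nef. Its degree is $r-1-\dim\Pi_x\leq0$. Thus $\dim\Pi_x=r-1$, and the normal bundle is trivial on every line through $x$. It is therefore trivial.

Let $B$ be the open subscheme of the Hilbert scheme of $X$ which parametrises linear spaces $\P^{r-1}$ with trivial normal bundle on which $D$ is trivial. It is smooth, and its universal family is \'etale over $X$. By Lemma~\ref{lem:contracted}(1), all lines in a member of this family are contracted. So the only member through a general point $x$ is $\Pi_x$. The map from the universal family to $X$ is thus \'etale and birational, hence an open immersion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
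The hypothesis says that $c\geq k+3$. Every point lies on a contracted line by Proposition~\ref{prop:lines}, and every contracted line has $\dim W_\ell\geq3$ by Lemma~\ref{lem:contracted}. So every $\cS_x$ is split. By Proposition~\ref{prop:scroll}, $X$ is a weak $\P^{r-1}$-scroll, and each $\Pi_x$ is linear of dimension at least $r-1$.

All lines in $\Pi_x$ are numerically equivalent, so they are all contracted. If $x'\in\Pi_x$, it follows that $\Pi_x\subset\Pi_{x'}$. In particular $x\in\Pi_{x'}$, and by symmetry $\Pi_x=\Pi_{x'}$. Thus the spaces $\Pi_x$ partition $X$.
\end{proof}

Corollary~\ref{cor:main} follows, since $c\geq n+2$ and $r\geq2$ imply $c\geq n-r+4$.

\begin{rem}
If $r\geq5$ and $X$ is not a weak $\P^{r-1}$-scroll, then $c\leq n-2$. The Barth--Larsen theorem then gives $\Pic X=\bZ H$.
\end{rem}

\section{The Grassmannian and the spinor tenfold}
\label{sec:sporadic}
We now prove Theorem~\ref{thm:sporadic}. Assume that $r\geq2$, that $\dim Y\leq2c$, and that $X$ is not a weak $\P^{r-1}$-scroll. Since $\dim Y=2k+c-1$, Theorem~\ref{thm:main} gives
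\[
2k-1\leq c\leq k+2.
\]
So $k\leq3$. If $k=2$ then $c\geq3$, and if $k=3$ then $c=5$.

\subsubsection*{Step 1}
We exclude $k=c=1$. In this case $X=\Lambda$ is a hypersurface of some degree $d\geq2$, we have $n=r\geq2$, and $\dim Y=2$. The Gauss map of $X$ is finite, so the nonempty fibres of $q$ are reduced points by Lemma~\ref{lem:structure}(1). Hence $n=2$, the map $q$ is an isomorphism, and $\cS=T_X$. Here $\O(1,1)=\O_X(d)$, so taking determinants in $\cS\cong\cS^\vee(1,1)$ gives $4-d=d$. Then $X$ is a quadric surface, which is a scroll.

In all other cases $c\geq k+1$, and the previous section applies. Fix a general point $x\in X$, and let $\cL\subset\P(T_xX)$ be the scheme of contracted lines through $x$. It is nonempty. By Lemma~\ref{lem:contracted}(1) it is a union of connected components of the scheme of all lines through $x$, and it is smooth of pure dimension $r-2$.

\subsubsection*{Step 2}
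We show that
\begin{equation}
\label{eq:congruence}
\deg\cL\equiv1\pmod4\qquad\text{if }k=3.
\end{equation}
By Lemma~\ref{lem:contracted} and Propositions~\ref{prop:split} and~\ref{prop:scroll}, every contracted line has $\dim W_\ell=2$. Choose a general subspace $T\subset T_xX$ of dimension $4$. Then $\P(T)$ meets $\cL$ in $\deg\cL$ reduced points. The map $\sigma_x$ defines a section of the rank six bundle $\O(1)\boxtimes\cS_x$ on $\P(T)\times C_x=\P^3\times\P^4$. As a set, its zero scheme $Z$ is the disjoint union of the lines
\[
\{[\ell]\}\times\P(W_\ell),\qquad[\ell]\in\P(T)\cap\cL.
\]

To see that $Z$ is reduced, let $(v,\xi)$ be a point of $Z$ with values in a local Artinian algebra $R$. The proof of Lemma~\ref{lem:structure}(3) shows that $v$ is tangent at $x$ to the fibre of $q$ over the $R$-point $q(x,\xi)$. This fibre is defined by linear equations, so it contains the line over $R$ through $x$ with direction $v$. Thus $v$ is an $R$-point of the reduced finite scheme $\P(T)\cap\cL$, and so it is a constant point $[\ell]$. Moreover $\xi$ is tangent to $X$ along $\ell$, so it is an $R$-point of $\P(W_\ell)$. This proves that $Z$ is reduced.

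Write the Chern classes of $\cS_x$ as integers $c_j$. Since $Z$ has the expected dimension, its degree over $\P^4$ is $c_3$. Thus $\deg\cL=c_3$. The isomorphism $\cS_x\cong\cS_x^\vee(1)$ gives $c_1=3$ and
\[
c_3=-c_3+4c_2-10c_1+20,\qquad\text{that is,}\qquad c_3=2c_2-5.
\]
Riemann--Roch on $\P^3$ gives Schwarzenberger's congruence $c_3\equiv c_1c_2\pmod2$. Hence $c_2$ is odd, and~\eqref{eq:congruence} follows.

\subsubsection*{Step 3}
Choose the numerical class $\gamma$ of a contracted line through $x$. If $k=3$, choose it so that the part of $\cL$ of class $\gamma$ has odd degree, which is possible by~\eqref{eq:congruence}.

Let $F$ be the set of points joined to $x$ by chains of lines of class $\gamma$. By the theorem of Campana and Koll\'ar--Miyaoka--Mori, $F$ is a general fibre of a proper morphism defined on an open subset of $X$, and the class of every curve in $F$ is a multiple of $\gamma$~\cite[IV.4.16 and IV.3.13.3]{kollar}. So $F$ is smooth with trivial normal bundle, and both $D$ and $K_X+rH$ are numerically trivial on it. In particular $F$ is Fano, with $-K_F=rH|_F$, and
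\[
r-1\leq\dim F\leq n=r+k-1.
\]
We claim that $F=X$.

If $\dim F=r-1$, then $F$ is linear and $X$ is a weak $\P^{r-1}$-scroll, contrary to our assumption. If $k=3$, then $F$ is not a quadric, since the lines through a point of a quadric form a scheme of degree two. So if $F\neq X$, it is a divisor, and Theorem~\ref{thm:fano} leaves two cases:
\begin{itemize}
\item $k=2$, and $F$ is a quadric, of degree $d=2$, with $h^0(H|_F)=n+1$;
\item $k=3$, and $F$ has degree $3\leq d\leq7$, with $h^0(H|_F)\leq n+5$.
\end{itemize}
In both cases $h^0(H|_F)<N$, so a nonzero linear form $\xi$ vanishes on $F$. Its derivative in the normal direction is a section of $\O_F(1)$, and $\xi$ is tangent to $X$ along the zero locus $Z'$ of this section. Since $\dim F\geq2$, the set $Z'$ is connected and of positive dimension.

By Lemma~\ref{lem:contracted}(2), $Z'$ lies in a linear space contained in $X$. The lines of this linear space are numerically proportional to the curves in $Z'$. So they have class $\gamma$, and the linear space lies in $F$. As $F$ is not linear, $Z'$ is a divisor on $F$ supported on a linear space $\Pi$, and comparing degrees gives $H|_F=d\Pi$. The index of $F$ is then at least $rd$. But $rd\geq rk>r+k-1=\dim F+1$, which contradicts Theorem~\ref{thm:fano}. This proves the claim.

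\subsubsection*{Step 4}
Now $X=F$ is a Fano variety of Picard number one which contains a line. So $\Pic X=\bZ H$ and $-K_X=rH$. We apply Theorem~\ref{thm:fano} once more.

If $k=1$, then $X$ is a quadric and $c=1$, which was excluded in Step 1.

If $k=2$, then $h^0(H)\geq N\geq n+4$. So $X$ has degree five, is linearly normal, and is a linear section of $\Gr(2,5)$ of dimension $r+1\geq3$.

If $k=3$, then $h^0(H)\geq N=n+6$, and $\abs{H}$ embeds $X$ as a linear section of one of the four homogeneous varieties. All lines on $X$ have class $\gamma$ and are contracted. So $\cL$ is a linear section, of the expected dimension, of the variety of lines through a point of that homogeneous variety. Its degree is therefore the corresponding entry of~\eqref{eq:degrees}, and only the first entry satisfies~\eqref{eq:congruence}. Hence $X$ is a linear section of $\bS$ of dimension $r+2\geq4$. It is linearly normal because $h^0(H)=n+6$. This completes the proof of Theorem~\ref{thm:sporadic}.\qed

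\section{Examples}
We first check that the theorems cannot be improved in the obvious ways. Then we apply them to some familiar HP duals.

\subsection{Sharpness}
The theorem of Carocci and Tur\v{c}inovi\'c~\cite[Theorem~1.1]{ct}, combined with the symmetry of HPD~\cite{hpd}, describes the dual of a general linear section. In the cases below, it is the projection of the original dual from the orthogonal linear space, with the base locus blown up.

The varieties $\Gr(2,5)$ and $\bS$ are HP dual to copies of themselves, for rectangular decompositions of lengths $5$ and $8$~\cite{hyperplane}. For $\bS$ we have $(n,r,c)=(10,8,5)$, so $c=n-r+3$. A nonlinear variety of Picard number one is not a weak scroll with fibres of positive dimension. Thus the bound in Theorem~\ref{thm:main}(2) is sharp.

For general sections of $\Gr(2,5)$ of dimension at least $3$, and of $\bS$ of dimension at least $5$, the base locus is empty. For the general fourfold $\bS\cap\P^9$ it consists of twelve points, and the dual is the blowup of $\bS$ in them. In all these cases $\dim Y=2c$ and $r\geq2$. So every dimension listed in Theorem~\ref{thm:sporadic}(2) and~(3) occurs. The fourfold lies in $\P^{2n+1}$, which shows that Corollary~\ref{cor:main} is sharp.

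Finally, let $r\geq2$ and take a general hyperplane section of a $\P^r$-scroll over a base of dimension at least $r+1$. Its dual is a blowup of the dual scroll. The section has general fibre $\P^{r-1}$, but some of its fibres are $\P^r$. This is why Theorem~\ref{thm:main}(2) has to allow larger linear spaces.

\subsection{Veronese embeddings and their blowups}
If $N\geq2n+1$ and $X$ is not covered by lines, Theorem~\ref{thm:main}(1) rules out every HP dual variety of dimension less than $\dim\cH$. In particular:

\begin{cor}
\label{cor:veronese}
Let $X$ be embedded by a complete linear system, and suppose that one of the following holds:
\begin{enumerate}
\item $\O_X(1)$ is the tensor product of two very ample line bundles;
\item $\pi\colon X\to\P^n$ is the blowup of a linear space of codimension at least two, with exceptional divisor $E$, and $\O_X(1)=\pi^*\O(d)(-mE)$ with $1\leq m\leq d-2$.
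\end{enumerate}
Then $X$ has no HP dual variety of dimension less than $\dim\cH$. In particular, no rectangular Lefschetz decomposition of length at least two has a geometric dual.
\end{cor}

\begin{proof}
In both cases $\O_X(1)$ is a product of two line bundles with at least $n+1$ sections each, so $N\geq2n+1$. In the first case every curve has degree at least two. In the second, $\pi^*\O(1)(-E)$ is nef, so every curve not contained in $E$ has degree at least $d-m\geq2$.
\end{proof}

\begin{rem}
For the remaining very ample value $m=d-1$, projection from the centre makes the blowup a scroll, and it has a geometric dual of smaller dimension than $\cH$. So for linear centres and very ample systems, blowing up a multiple base locus can produce such a dual exactly when $m=d-1$.

This accounts for the two examples of~\cite[Section~4]{ct}. Cubic fourfolds singular at a point have $(d,m)=(3,2)$, and the dual found there is a variety. Cubic fourfolds containing a plane have $(d,m)=(3,1)$. The dual found there is described by a sheaf of Clifford algebras, and Corollary~\ref{cor:veronese} shows that it cannot be replaced by a variety.
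\end{rem}

\subsection{Grassmannians}
Let $X=\Gr(a,b)$ in its Pl\"ucker embedding, with $2\leq a\leq b/2$ and $b\geq5$. Suppose that it has a rectangular Lefschetz decomposition of length $b$ with a geometric dual. Since $X$ has Picard number one, Theorem~\ref{thm:main} gives $N\leq2n-r+4$, that is,
\[
\binom{b}{a}\leq2a(b-a)-b+4.
\]
This holds only for $(a,b)=(2,5)$. So for odd $b\geq7$, the noncommutative resolution of the Pfaffian which is dual to $\Gr(2,b)$~\cite{rs} cannot be replaced by a variety, even after changing to another rectangular decomposition of length $b$.

\end{document}
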